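# A short proof of the circuit-size trichotomy for regular languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göller and Manuel proved that the unbounded fan-in circuit size of a regular language is constant, almost logarithmic, or linear. We give a short proof that uses only the syntactic monoid, the pigeonhole principle and one union bound. It also lowers the depth of the almost logarithmic circuits from $O((\log\log n)^2)$ to $O(\log\log n)$.

## 1. Introduction

We use the model of [GM2]. A circuit reading $w=w_0\cdots w_{n-1}\in\Sigma^n$ has an input gate "$w_i\in\Gamma$" for every position $i$ and every $\Gamma\subseteq\Sigma$. Its other gates are ANDs and ORs of unbounded fan-in, and its *size* is the number of these gates. Let $\mathrm{size}_L(n)$ be the least size of a circuit for $L\cap\Sigma^n$. As in [GM2], $f\in\Omega(g)$ means that $f(n)\ge\varepsilon g(n)$ for some $\varepsilon>0$ and infinitely many $n$.

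**Theorem.** *Every regular language $L\subseteq\Sigma^+$ satisfies exactly one of the following.*

1. $\mathrm{size}_L\in O(1)$.
2. $\mathrm{size}_L\in\Omega(\log n)\cap O(\log n\log\log n)$.
3. $\mathrm{size}_L\in\Omega(n)\cap O(n)$.

*In case 2, $L$ has circuits of size $O(\log^2 n)$ and depth $O(1)$. It also has circuits of size $O(\log n\log\log n)$ and depth $O(\log\log n)$.*

### Previous work

This is Theorem 1.1 of Göller and Manuel [GM2], except that their last depth bound is $O((\log\log n)^2)$. To my knowledge, theirs is the only earlier proof.

They take the gap between cases 1 and 2 from the algebraic characterization in [GM1]. For the second gap they pass from circuits to a pseudovariety, then to a word congruence, to regular expressions, to a logic with Lindström quantifiers, and back to circuits. The last step uses theorems of Friedman [F] and Spielman [S].

### What is new

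The proof below uses none of those results. It has three new ingredients.

* **A replacement lemma** (Lemma 3), proved in two paragraphs. With a periodic filling (Lemma 5), it replaces both the semigroup calculations of [GM2, §5] and the passage through congruences, expressions and logic.
* **A derivation of the first gap from the same lemma** (Lemma 4). This removes the dependence on [GM1].
* **A code built along the decoding recursion** (Lemma 6). Its proof is one paragraph, and it replaces the theorems of both Spielman and Friedman. It also gives depth $O(\log\log n)$, which was asked for in [GM2, §8].

The factor $\log\log n$ between the size bounds in case 2 remains open.

The proof occupies §§2–6. The appendix is not needed for it, and shows that the same lemmas yield the ten-part characterization of sublinear size in [GM2].

### Borrowed ideas

The hard pairs in Lemma 2 are essentially those of [GM2, §4]. Looking for positions that a small circuit cannot tell apart is the lower-bound method of [GM1]. The halve-and-filter recursion and the form of the union bound come from [GM2, §6], where they are credited to ChatGPT-6 Astra. The same kind of recursion is used in group testing [NPR]. Amplifying distance by sampling is in the spirit of [ABNNR]. Counting and locating a few ones by perfect hashing follows [F, NRW, GM2].

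## 2. The exchange property

Write $L(w)\in\{0,1\}$ for membership in $L$. Let $\eta:\Sigma^*\to M$ be the morphism onto the finite syntactic monoid, and write $u\sim v$ if $\eta(u)=\eta(v)$.

Each of the sets $\eta(\Sigma^\ell)$ determines the next, so their sequence is eventually periodic. Fix a multiple $d\ge2$ of the period that exceeds the preperiod. Then:

> **(S)** If $|u|,\ell\ge d-1$ and $\ell\equiv|u|\pmod d$, then $u\sim u'$ for some word $u'$ of length $\ell$.

Put
$$K=|M|+1,\qquad T=4Kd|\Sigma|.$$
The *colour* of position $i$ in a word $w$ is the pair $(w_i,\ i\bmod d)$. A colour is *frequent* in $w$ if it occurs at least $T$ times. Position $i$ is *inner* if $T\le i<|w|-T$.

The proof splits according to whether $L$ has the following *exchange property*.

> **(E)** Let $u\,\square\,v$ be a word with a hole at position $i$. If the colour $(a,\ i\bmod d)$ occurs at least $K$ times to the left of the hole, and $(b,\ i\bmod d)$ occurs at least $K$ times to its right, then $L(uav)=L(ubv)$.

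A *box* is a set $\Gamma_0\times\dots\times\Gamma_{n-1}\subseteq\Sigma^n$. Both lower bounds use only the following fact about circuits.

**Lemma 1.** *For every circuit of size $s$ there are $s$ boxes such that the output on $w$ depends only on which of them contain $w$.*

*Proof.* The input gates feeding a given AND gate are all true exactly when $w$ lies in a certain box. Those feeding a given OR gate are all false exactly when $w$ lies in a certain box. These $s$ bits determine the values of all non-input gates, in topological order. ∎

**Lemma 2.** *If (E) fails, then $\mathrm{size}_L\in\Omega(n)$.*

*Proof.* Let $u,v,a,b$ violate (E). Two of the $K$ given occurrences of $a$ are preceded by equivalent prefixes. Hence $u=u_0(au_1)(au_2)$, where $u_0au_1\sim u_0$ and both bracketed factors have length divisible by $d$. By (S), $u_1$ and $u_2$ are equivalent to words of length $d-1$. Treating $v$ symmetrically, we obtain $x,x'\in a\Sigma^{d-1}$ and $z,z'\in\Sigma^{d-1}b$ with
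$$u\sim u_0x^ix',\qquad v\sim z'z^iv_0\qquad\text{for all }i\ge0.\tag{$*$}$$

Fix $N$. For $0\le i\le N$ and $c\in\{a,b\}$ put
$$W_i(c)=u_0\,x^ix'\;c\;z'z^{N-i}\,v_0 .$$
These words have a common length $n=dN+O(1)$, and $L(W_i(a))\ne L(W_i(b))$. The two words of pair $i$ differ only at position $p_i=|u_0|+(i+1)d$. At this position, the words of every pair $j>i$ have the letter $a$, and those of every pair $j<i$ have the letter $b$.

Take the boxes of a circuit for $L\cap\Sigma^n$. Every pair must be separated by one of them. If a box contains $W_i(a)$ but not $W_i(b)$, it forbids $b$ at $p_i$, so $i$ is the first pair that meets the box. Symmetrically, if it contains $W_i(b)$ but not $W_i(a)$, then $i$ is the last pair that meets it. Thus a box separates at most two pairs, and $\mathrm{size}_L(n)\ge(N+1)/2$. ∎

## 3. The replacement lemma and the first gap

**Lemma 3 (replacement).** *Assume (E). Let $|w|=|w'|$. Suppose that every position where $w$ and $w'$ differ is inner, and that its two colours are frequent in both words. Then $L(w)=L(w')$.*

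*Proof.* First consider any word $u\,\square\,v$ with a hole at an inner position $i$. Let $A$ be the set of letters $c$ for which $(c,\ i\bmod d)$ occurs at least $K$ times to the left of the hole. Define $B$ likewise on the right. Each side has at least $T/d\ge K|\Sigma|$ positions congruent to $i$, so $A$ and $B$ are nonempty. By (E), $L(uav)=L(ubv)$ for all $a\in A$ and $b\in B$. Hence $L(ucv)$ is the same for all $c\in A\cup B$. A colour that occurs $2K$ times in a word occurs $K$ times on one side of $i$. Therefore *changing one inner letter preserves membership, provided the old and the new colour each occur at least $2K$ times in the current word.*

Now consider the colours that are frequent in both $w$ and $w'$. Choose a set $R$ of positions consisting of $2K$ occurrences in $w$ of each of them. Then $|R|\le T/2$, so we can choose such a set $R'$ for $w'$ that is disjoint from $R$. Turn $w$ into $w'$ one letter at a time, first outside $R$ and then inside $R$. During the first phase the current word agrees with $w$ on $R$. During the second it agrees with $w'$ on $R'$. So every step preserves membership. ∎

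**Lemma 4.** *Assume (E). Then $\mathrm{size}_L\in O(1)$ or $\mathrm{size}_L\in\Omega(\log n)$.*

*Proof.* Suppose that for each length $n>2T$, membership depends only on the first $T$ letters, the last $T$ letters, and the set of colours of the inner positions. One OR gate per colour finds this set, so $\mathrm{size}_L\in O(1)$.

Otherwise there are words $w,w'$ of equal length that share these data and satisfy $L(w)\ne L(w')$. Cut them at the multiples of $d$. Two of the resulting prefixes of length at most $T$ are equivalent, and so are two of the suffixes of length at most $T$. This gives
$$w=uyv,\qquad w'=uy'v,\qquad ux\sim u,\qquad zv\sim v,$$
where $|u|,|v|\le T$, the words $x,y,z$ are nonempty, and $d$ divides $|u|,|x|,|y|,|z|$. By (S) we may take $|x|=|z|=|y|$. The words $y$ and $y'$ have the same set of colours.

Fix $N$. For $I\subseteq\{1,\dots,N\}$ let
$$W_I=u\,x^T\,c_1\cdots c_N\,z^T\,v,$$
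where *slot* $c_j$ holds $y$ if $j\in I$ and $x$ otherwise. Define $W'_I$ in the same way with $y'$. These words have a common length $n=\Theta(N)$. Lemma 3 gives two facts.

* We have $L(W_{\{i\}})=L(w)$. Indeed, the colours of $x$ and $z$ are frequent, so the slots after $i$ may be changed from $x$ to $z$, and the resulting word is equivalent to $w$. Likewise $L(W'_{\{i\}})=L(w')$.
* If $|I|=T$, then $L(W_I)=L(W'_I)$, because the colours of $y$ and $y'$ are frequent in both words.

Take the $s$ boxes of a circuit for $L\cap\Sigma^n$. For each slot, record which of $x,y,y'$ each box allows in that slot. There are at most $8^s$ possible records.

Suppose $N>T\cdot8^s$. Then some $T+1$ slots have the same record. Let $I$ consist of $T$ of them, and let $i\in I$. The words $W_{\{i\}}$ and $W_I$ agree outside these $T+1$ slots. Inside them, each word uses both $x$ and $y$ and nothing else. So the two words lie in the same boxes. The same holds for $W'_{\{i\}}$ and $W'_I$. Hence
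$$L(w)=L(W_{\{i\}})=L(W_I)=L(W'_I)=L(W'_{\{i\}})=L(w'),$$
a contradiction. Thus $s\ge\log_8(N/T)$, and $\mathrm{size}_L\in\Omega(\log n)$. ∎

## 4. Boundedly many positions decide membership

Call a position of $w$ *special* if it is not inner or if its colour is not frequent. There are at most $t=2T+Td|\Sigma|$ special positions. Put
$$P=d|\Sigma|\cdot|M|!,\qquad n_0=P(T+t).$$
Cut $w$ into *blocks* of length $P$, the last possibly shorter, so that position $p$ lies in block $\lfloor p/P\rfloor$. The *profile* of $w$ consists of:

* the set $F$ of frequent colours;
* the sequence of pairs $(w_p,\ p\bmod P)$ over the special positions $p$, from left to right;
* for each two consecutive special positions, whether their block numbers differ by $0$, by $1$, or by more.

There are finitely many profiles.

**Lemma 5.** *Assume (E). For words $w$ of length at least $n_0$, the profile determines $L(w)$.*

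*Proof.* Every residue class modulo $d$ has at least $T|\Sigma|$ positions, so it carries a frequent colour. Hence some word of length $d|\Sigma|$ has colour set exactly $F$. Fix one such word for each $F$, and let $f$ be its $|M|!$-th power. Then $|f|=P$ and $ff\sim f$.

Let $w^*$ be the word of length $|w|$ that agrees with $w$ at the special positions of $w$ and with $fff\cdots$ elsewhere. Each colour in $F$ occurs in $w^*$ at least $\lfloor|w|/P\rfloor-t\ge T$ times. By Lemma 3, $L(w)=L(w^*)$.

The first and last blocks contain special positions, and every block of $w^*$ without one equals $f$. Shrink each maximal run of such blocks to a single $f$. The resulting word is equivalent to $w^*$ and is determined by the profile of $w$. ∎

## 5. Listing a sparse set

It remains to compute the profile. We use negations freely: computing every gate together with its complement removes them, at most doubles the size, and does not increase the depth.

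Put $k=T^2$, so that $k\ge32$, and let $Q$ be an alphabet of $k^2$ symbols.

**Lemma 6.** *There are maps $C_b:\{0,1\}^b\to Q^{kb}$, for $b=1,2,4,\dots$, with the following properties.*

1. *The codewords of two distinct strings agree in fewer than $b$ coordinates.*
2. *For $|x|=|y|=b/2$, each coordinate of $C_b(xy)$ is a function of two fixed coordinates of $C_{b/2}(x)$ and two of $C_{b/2}(y)$.*

*Proof.* Let $C_1$ send $0$ and $1$ to two different constant words. Given $C=C_{b/2}$, define the $kb$ coordinates of $C_b(xy)$ independently, each as
$$g\big(C(x)_i,\ C(x)_j,\ C(y)_i,\ C(y)_j\big),$$
where the indices $i,j$ and the function $g:Q^4\to Q$ are uniformly random and independent. Let $xy\neq x'y'$. By induction, the two argument tuples coincide with probability at most $1/k^2$. If they differ, their values coincide with probability $1/k^2$. So the two codewords agree in $b$ or more coordinates with probability at most
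$$\binom{kb}{b}\Big(\frac2{k^2}\Big)^b\le\Big(\frac{2e}{k}\Big)^b<4^{-b}.$$
There are fewer than $4^b$ pairs, so some choice works for all of them. ∎

A circuit *lists* a set if it outputs a constant number of registers, each with a flag, and the flagged registers hold the elements of the set without repetition.

**Lemma 7.** *Let $m\ge2$ be a power of two. Given input bits $\xi_x$ for $x\in\{0,1\}^m$, let $X=\{x:\xi_x=1\}$. A circuit can decide whether $|X|<T$, and list $X$ if so,*

* *(a) in size $O(m^2)$ and depth $O(1)$;*
* *(b) in size $O(m\log m)$ and depth $O(\log m)$.*

*Proof.* Repeatedly halving the $m$ bit positions gives a binary tree of intervals. For an interval $J$ of length $b$, let $x_J$ be the restriction of $x$ to $J$, and put
$$X_J=\{x_J:x\in X\},\qquad V_{J,r}=\{C_b(y)_r:y\in X_J\}\quad(1\le r\le kb).$$
The bit "$\sigma\in V_{J,r}$" is a single OR of inputs. So all the sets $V_{J,r}$ for one $J$ cost $O(b)$ gates. At the root, write $V_r$ for $V_{J,r}$.

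*Counting.* Since $\binom T2m<km$, the codewords of any $T$ or fewer distinct strings are pairwise different at some coordinate. Hence $|X|\ge T$ if and only if $|V_r|\ge T$ for some $r$. This test has size $O(m)$ and constant depth. From now on assume $|X|<T$.

*(a)* By the same observation, $x\mapsto C_m(x)_r$ is injective on $X$ whenever $|V_r|$ is maximal. Compute bits $s_r$ that single out the first $r$ with $|V_r|$ maximal. As each $|V_r|$ is bounded, this takes $O(m)$ gates and constant depth. Use one register for each $\sigma\in Q$. Its flag is $\bigvee_r(s_r\wedge[\sigma\in V_r])$, and its $i$-th bit is
$$\bigvee_r\Big(s_r\wedge\bigvee\{\xi_x:\ C_m(x)_r=\sigma,\ x_i=1\}\Big).$$
This takes $O(m^2)$ gates and constant depth.

*(b)* For an interval $J$ of length $b$ and any $y\in\{0,1\}^b$,
$$y\in X_J\iff C_b(y)_r\in V_{J,r}\text{ for all }r.\tag{$**$}$$
The forward direction is clear. If $y\notin X_J$, the codewords of the elements of $X_J$ together match $C_b(y)$ in fewer than $Tb\le kb$ coordinates, so the right side fails.

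Going up the tree, we list the pairs $(y,C_b(y))$ with $y\in X_J$ in $T$ registers. At a leaf the candidates for $y$ are $0$ and $1$, with hard-wired codewords. At any other node the candidates are the at most $T^2$ concatenations of a flagged string from the left child with one from the right child. Lemma 6(2) gives their codewords from the stored ones in size $O(b)$ and constant depth. Test $(**)$ then selects exactly the members of $X_J$, at the same cost.

Move the survivors into $T$ registers. The routing depends only on the constantly many candidate flags, so it takes $O(1)$ gates per bit. Each level of the tree therefore costs $O(m)$ gates and constant depth, and there are $1+\log_2m$ levels. ∎

## 6. Proof of the theorem

The three cases are mutually exclusive. Multiplying the images of the letters in $M$ along a binary tree shows that $\mathrm{size}_L\in O(n)$. So if (E) fails, Lemma 2 puts $L$ in case 3.

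Assume (E). By Lemma 4, only the two upper bounds remain to be proved. Let $n\ge n_0$. The *name* of a position $p$ is the triple
$$\big(p\bmod P,\ \ \lfloor p/P\rfloor,\ \ \lfloor p/P\rfloor+1\big),$$
written in binary and padded to $m$ bits, where $m\in O(\log n)$ is a power of two.

For each colour, apply Lemma 7 to the set of names of the positions of that colour. Each $\xi_x$ is an input gate or the constant $0$. This yields $F$, and the names and letters of all positions whose colour is not frequent. The first and last $T$ positions have hard-wired names, and their letters are read directly.

We now hold $O(1)$ block numbers and their successors. Compare them all with one another. Each comparison takes $O(m)$ gates and constant depth, since for numbers with bits $\alpha_i,\beta_i$ of weight $2^i$,
$$\alpha<\beta\iff\bigvee_i\Big([\alpha_i<\beta_i]\wedge\bigwedge_{j>i}[\alpha_j=\beta_j]\Big).$$

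The set $F$, the flags, the letters, the residues and the comparison results form a constant number of bits. They determine the profile, and hence $L(w)$ by Lemma 5. So $O(1)$ further gates compute $L(w)$.

With Lemma 7(a) the circuit has size $O(\log^2n)$ and depth $O(1)$. With Lemma 7(b) it has size $O(\log n\log\log n)$ and depth $O(\log\log n)$. ∎

## Appendix. The other descriptions of sublinear size

The Sublinear-Size Characterization Theorem of [GM2] says that ten conditions on a regular language $L$ are equivalent. We recall them and show that each is equivalent to (E).

**Circuits.**

* **(1)** $L$ has circuits of size $O(\log^2n)$ and depth $O(1)$.
* **(2)** $L$ has circuits of size $O(\log n\log\log n)$ and depth $O((\log\log n)^2)$.
* **(3)** $\mathrm{size}_L\in o(n)$.

**Algebra.** Let $\omega$ be any positive multiple of $|M|!$, and let $y[i\leftarrow a]$ be $y$ with the letter $a$ at position $i$.

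* **(4)** $x^\omega\,y[i\leftarrow x_i]\,z^\omega\sim x^\omega\,y[i\leftarrow z_i]\,z^\omega$ for all words $x,y,z$ of equal length and all positions $i$.

This is membership in the pseudovariety $\mathbf X$. The identities in [GM2] exchange a whole factor, which can be done letter by letter.

**Congruence.** Write $w\simeq_kw'$ if $w=w'$, or if $w=uyv$ and $w'=uy'v$ with $|u|=|v|=k$ and with nonempty $y,y'$ that agree in the following data:

* the length modulo $k$;
* the number, up to threshold $k$, of occurrences of each letter in each residue class modulo $k$;
* the sequence of letters at the *rare* positions, which are those where this number is below $k$;
* the distances among the rare positions and the two endpoints, both modulo $k$ and up to threshold $k$.

Condition **(5)** says that $L$ is a union of $\simeq_k$-classes for some $k$.

**Expressions.** A *monomial* is a language $G^*U_1G^*\cdots U_rG^*$ with $G=\Gamma_0\cdots\Gamma_{k-1}$. Here each $U_j$ is a product of sets of letters, of length a positive multiple of $k$, whose factor at position $i$ equals $\Gamma_{i\bmod k}$ or is disjoint from it. For $h\geq1$, the *threshold language* $\mathrm{Thr}_{i,k}(a,h)$ consists of the words with at least $h$ letters $a$ at positions congruent to $i$ modulo $k$. *Framing* a language $Y$ means forming $uYv$ with $u,v\in\Sigma^+$.

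* **(6)** $L$ is a positive Boolean combination of finite languages, framed monomials and framed threshold languages.
* **(7)** $L$ is a Boolean combination of finite languages and framed monomials.

**Logic.** Formulas have at most one free variable. They are built from letter predicates and numerical symbols by Boolean connectives and *bounded quantification*. The latter takes a constant $h$, a quantifier-free numerical formula $\chi(x_1,\dots,x_r)$, and formulas $\phi_1(x_1),\dots,\phi_r(x_r)$. It yields the sentence "some $\phi_j$ defines the empty set, or each $\phi_j$ defines a set of size less than $h$ and $\chi$ holds on the product of these sets".

* **(8)** $L$ is definable with the numerical symbols $<$, $+j$, mod, min and max, where $\chi$ uses only $=$, $<$ and $+j$.
* **(9)** $L$ is definable with arbitrary numerical symbols, where the predicates in $\chi$ have circuits of size $O(m^2)$ and depth $O(1)$ on $m$-bit arguments.
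* **(10)** As (9), with size $O(m\log m)$ and depth $O(\log^2m)$.

**Proposition.** *Each of (1)–(10) is equivalent to (E).*

*Proof.* For (1)–(3), use §6 and Lemma 2.

*(4) ⇒ (E).* The factorization $(*)$ uses only the hypothesis of (E). Write $z=z_1b$ and $z'=z_2b$ there, and put $\hat z=bz_1$. For every letter $c$,
$$ucv\sim u_0\,(x^2)^\omega\,(x'cz_2)\,(\hat z^2)^\omega\,bv_0.$$
The words $x^2$, $x'cz_2$ and $\hat z^2$ have length $2d$, and their letters at position $d$ are $a$, $c$ and $b$. So (4) gives $uav\sim ubv$.

*(5) or (7) ⇒ (4).* Put the two sides of (4) in any context and let $\omega$ be large. The resulting words differ in at most one position $i$, which is far from both ends. For any fixed $k$, both letters in question occur as often as we like at other positions congruent to $i$ modulo $k$. So the words are $\simeq_k$-equivalent, and neither lies in a given finite language. If one lies in a given framed monomial, then both letters belong to the set $\Gamma_j$ of that residue class, since other letters occur there boundedly often. Hence the other word lies in it too.

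*(E) ⇒ (5).* Take $k=n_0$, a multiple of $P$ with $k\ge\max(T,2P)$. Two distinct $\simeq_k$-equivalent words are longer than $n_0$ and have the same frequent colours. Each special position lies in the common prefix, lies in the common suffix, or is rare. So the special positions correspond in order, with the same letters and residues modulo $P$. Corresponding distances are equal or both at least $2P$. The profiles are therefore equal, and Lemma 5 applies.

*(E) ⇒ (6).* Let $w\in L$ with $|w|\ge n_0$. Call a block *plain* if it has no special position. Write $w=uyv$, where $y$ runs from the first plain block to the last. Then $u$ and $v$ are nonempty, have bounded length, and contain all non-inner positions.

Put $\Gamma_j=\{a:(a,\ j\bmod d)\in F\}$ and $G=\Gamma_0\cdots\Gamma_{P-1}$. In $y$, replace each maximal run of plain blocks by $G^*GG^*$, and each remaining non-special position $j$ by $\Gamma_j$. This gives a monomial $Y$. For every colour $(a,j)$ that occurs $h\ge1$ times in $y$, intersect $uYv$ with $u\,\mathrm{Thr}_{j,d}(a,\min(h,n_0))\,v$.

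The intersection contains $w$. All its words have length at least $n_0$ and the profile of $w$, so it is contained in $L$. Only finitely many such intersections arise, and they cover all but finitely many words of $L$.

*(6) ⇒ (7).* As in [GM2], put $B=\Sigma^ia\Sigma^{k-i-1}$ and $D=\Sigma^k\setminus B$. Then $u\,\mathrm{Thr}_{i,k}(a,h)\,v$ is $u\Sigma^*v$ minus finitely many framed monomials $u(D^*B)^jD^*yv$ with $j<h$ and $|y|<k$.

*(E) ⇒ (8).* Bounded quantification with $r=1$ and $\chi$ true counts up to a constant. So the logic defines each single word, the condition $|w|\ge n_0$, and "the set of frequent colours is $F$". Given $F$, being special is a quantifier-free property.

The rest of a profile says that there are exactly $r$ special positions, and that there exist special $x_1<\dots<x_r$ with prescribed letters and residues, each difference $x_j-x_{j-1}$ being equal to, or at least, a prescribed constant. This existential statement is the negation of a bounded quantification with $h=r+1$. Now apply Lemma 5.

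*(8) ⇒ (9) and (10).* The predicates $=$, $<$ and $+j$ have circuits of size $O(m)$ and constant depth.

*(9) or (10) ⇒ (3).* By induction, every sentence has circuits of size $O(\log^2n)$. Atomic sentences are constants or input gates. For a bounded quantification, split into constantly many cases according to the truth values of the sentences inside the $\phi_j$. In each case, $\phi_j(p)$ is an input gate for every position $p$. Lemma 7 lists the sets defined by the $\phi_j$ or finds them too large; its proof works for any constant $T\ge\max(h,6)$. It remains to evaluate $\chi$ on $O(1)$ tuples, which takes $O(\log^2 n)$ gates. ∎
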